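\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Hs}{\mathbb H}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\GG}{\mathcal G}
\newcommand{\BB}{\mathcal B}
\newcommand{\KK}{\mathcal K}
\newcommand{\Sl}{\mathcal S}
\newcommand{\vext}{v^{\mathrm{ext}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}

\title{Weyl laws for nonlocal plasmonic resonances\\ on Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

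\begin{document}
\maketitle

\begin{abstract}
We determine the distribution of the plasmonic eigenvalues of the quasi-static hydrodynamic Drude model on an arbitrary bounded Lipschitz domain $D\subset\R^3$. Lee, Ruiz and Yu showed that these eigenvalues are real and can accumulate only at the permittivity $1$, so that there are finitely many surface modes. We prove that the number of surface modes is asymptotic to $|\partial D|/(16\pi h^2)$ as the screening length $h$ tends to zero. Their permittivities follow an explicit law on $[-1,0]$ that does not depend on the shape. Neither the error term nor the Lipschitz modulus of continuity can be improved. We also obtain two-term asymptotics over the whole spectrum, for Riesz means of every positive order, and an exact area formula at each fixed $h$. Finally, the modes are complete, and we identify all limit points of the spectrum as $h\to0$.
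\end{abstract}

\noindent\textbf{Key words.} nonlocal plasmonics, surface modes, Weyl law, spectral shift function, Lipschitz domains.

\smallskip
\noindent\textbf{MSC codes.} 35P20, 47A55, 35B25, 78A25

\section{Introduction}
The optical response of a small metallic particle is governed by the resonant oscillations of its conduction electrons. In the local quasi-static theory, the resonant permittivities are read off from the spectrum of the Neumann--Poincar\'e operator. A smooth particle then has infinitely many surface modes, whose permittivities tend to $-1$, and corners produce further essential spectrum \cite{PP}. Both phenomena involve charge distributions on arbitrarily small scales. The hydrodynamic Drude model suppresses these scales through the pressure of the electron gas, which introduces a dimensionless screening length $h$; see \cite{Raza}.

Lee, Ruiz and Yu \cite{LRY} developed a spectral theory for this model by layer potentials and analytic Fredholm theory. Their main theorem says that on a bounded Lipschitz domain the nonlocal spectrum is discrete and has no accumulation point other than, possibly, $\eps=1$. Hence only finitely many eigenvalues are negative; the corresponding modes are the surface modes. The theorem gives no bound on their number. The infinitude of the spectrum, the completeness of the modes and the convergence of the eigenvalues as $h\to0$ are left open in \cite{LRY}, where a variational formulation is suggested for the first two questions. For smooth particles, corrections to individual eigenvalues were derived formally in \cite{SGMC}. Ammari, Lee, Ruiz and Yu \cite{ALRY} have since justified effective surface conditions for smooth damped particles, and approximations of each fixed multipole resonance of a sphere.

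Here we count the modes, with no hypothesis beyond that of \cite{LRY}. Let $N_h(\eps)$ be the number of eigenvalues not exceeding $\eps$. We show that, as $h\to0$,
\begin{equation}\label{eq:intro}
N_h(\eps)=\frac{|D|}{6\pi^2h^3}\Big(\frac{\eps_+}{1-\eps}\Big)^{3/2}
+\frac{|\partial D|}{16\pi h^2}\,\frac{\min\{1,(1+\eps)_+^2\}}{1-\eps}+o(h^{-2}).
\end{equation}
For $\eps\le0$ this holds pointwise and uniformly. For $0<\eps<1$ it holds after taking a Riesz mean of any positive order. In particular, there are asymptotically $|\partial D|/(16\pi h^2)$ surface modes, whatever the local spectrum may be. At each fixed $h$, the same number is exactly the mean excess of the nonlocal counting function over that of the Neumann Laplacian. We also settle the three questions above.

For smooth boundaries, the count at $\eps=0$ belongs to the classical spectral theory of singular Green operators; see \cite{Grubb} and its references. An analogous count for the Robin Laplacian on smooth domains is in \cite{KKR}. On Lipschitz domains, the closest results known to us are Brown's heat trace asymptotics \cite{Brown}, Rozenblum's Weyl law for Steklov eigenvalues \cite{Roz}, and the Riesz mean asymptotics of Frank and Larson \cite{FL}. We use the last of these for $\eps>0$ only. The difficulty specific to the present problem is the Coulomb interaction. It has long range, and on a Lipschitz boundary the Neumann--Poincar\'e operator cannot be discarded as a lower-order term.

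We write the system as a bounded perturbation of the Neumann Laplacian on gradient fields. The perturbation is essentially the magnetisation operator of Friedman and Pasciak \cite{FP}; a related volume formulation for the current is used in \cite{ALRY}. The Birman--Solomyak formula \cite{BS} then expresses the spectral shift through the energy of fields that are harmonic off $\partial D$. Harmonicity bounds the energy density pointwise, and so allows us to compare $D$ with its tangent half-space at almost every boundary point, in the spirit of \cite{Brown}.

Section~\ref{sec:model} recalls the model. Section~\ref{sec:form} contains the self-adjoint formulation and a trace formula. The main result is stated, proved and discussed in Section~\ref{sec:main}, and Section~\ref{sec:concl} says what remains open. The appendices contain the half-space computation and the examples showing sharpness.

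Domains are open and connected, and functions on a domain are extended by zero. Unlabelled norms and scalar products are those of $L^2$, and $s_j(A)$ is the $j$th singular value of $A$. We write $x_+=\max\{x,0\}$, $\delta(x)=\operatorname{dist}(x,\partial D)$ and $S_r=\{x\in\R^3:\delta(x)<r\}$. Constants $c,C>0$ never depend on $h$.

\section{The nonlocal quasi-static model}\label{sec:model}
Let $D\subset\R^3$ be a bounded Lipschitz domain with outward normal $\nu$. Let $h>0$, let $\eps\in\mathbb C\setminus\{1\}$, and let the applied potential $\vext$ be harmonic near $\overline D$. The unknowns are the charge density $\rho\in H^1(D)$, the interior potential $u\in H^1(D)$, and the exterior potential $v$, with $v-\vext$ of class $H^1$ on bounded parts of $\R^3\setminus\overline D$. In the variables of \cite{LRY} they satisfy
\begin{equation}\label{eq:system}
\left|\begin{array}{ll}
h^2\Delta\rho=\dfrac{\eps}{\eps-1}\rho,\qquad h\Delta u=-\rho&\text{in }D,\\[7pt]
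\Delta(v-\vext)=0&\text{in }\R^3\setminus\overline D,\\[3pt]
u=v,\qquad \partial_\nu u=\partial_\nu v=-h\,\partial_\nu\rho&\text{on }\partial D,\\[3pt]
v-\vext\to0&\text{as }|x|\to\infty.
\end{array}\right.
\end{equation}
We call $\eps$ a \emph{nonlocal plasmonic eigenvalue} if there is a nonzero solution with $\vext=0$, and denote the set of these eigenvalues by $\sigma_{\rm nonlocal}(h)$. This is the problem represented in \cite{LRY} by a boundary integral pencil; we work with it directly. Our spectral parameter, denoted there by $z^2$, is
\begin{equation}\label{eq:lambda}
\lambda=\frac{\eps}{1-\eps},\qquad \eps=\frac{\lambda}{1+\lambda}.
\end{equation}
For a lossless Drude metal with plasma frequency $\omega_p$, one has $1+\lambda=\omega^2/\omega_p^2$.

\section{Self-adjoint formulation of the nonlocal model}\label{sec:form}
\subsection{Operators on gradient fields}\label{sec:ops}
For an open set $\Omega\subset\R^3$, let $d_\Omega w=1_\Omega\nabla w$. This is a closed operator from $L^2(\Omega)$ to $L^2(\R^3;\mathbb C^3)$ with domain $H^1(\Omega)$. Let $\HH_\Omega$ be the closure of its range and $\Pi_\Omega$ the orthogonal projection onto $\HH_\Omega$. Put $\Pi=\Pi_{\R^3}$, so that $Q=I-\Pi$ is the projection onto divergence-free fields. On $\HH_\Omega$ define the self-adjoint operators
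\[
L_\Omega=d_\Omega d_\Omega^*,\qquad T_\Omega=\Pi_\Omega Q .
\]
Then $\langle T_\Omega P,P\rangle=\|QP\|^2$ and $0\le T_\Omega\le I$. For $P\in\HH_\Omega$, the field $QP=P-\Pi P$ is divergence-free in $\R^3$ and curl-free off $\partial\Omega$. It is therefore \emph{harmonic off $\partial\Omega$}.

When $\Omega=D$ we write $\HH,L,T$. Let $L^2_0$ be the space of functions in $L^2(D)$ with mean zero, and let $\NN$ be the inverse of the Neumann Laplacian $-\Delta$ on $L^2_0$. By polar decomposition, $L$ is unitarily equivalent to $\NN^{-1}$. Its eigenvalues are thus the nonzero Neumann eigenvalues $0<\mu_1\le\mu_2\le\cdots$.

The form domain $\dom L^{1/2}$ consists of the \emph{polarisations} $P=\nabla\NN\rho$, $\rho\in L^2_0$. They satisfy $-\dv P=\rho$ in $\R^3$. With $\GG\rho=(4\pi|x|)^{-1}*\rho$, it follows that
\begin{equation}\label{eq:dict}
\Pi P=\nabla\GG\rho,\quad \|L^{1/2}P\|=\|\rho\|,\quad
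\|P\|^2=\langle\NN\rho,\rho\rangle,\quad
\|QP\|^2=\langle(\NN-\GG)\rho,\rho\rangle .
\end{equation}
Moreover, $P\in\dom L$ if and only if $\rho\in H^1(D)$, and then $LP=\nabla\rho$.

\subsection{Reformulation of the system}\label{sec:reform}
Set $H_h=h^2L-T$. This operator is self-adjoint with compact resolvent. Its eigenvalues $\lambda_1(h)\le\lambda_2(h)\le\cdots$ satisfy
\begin{equation}\label{eq:bracket}
h^2\mu_j-1\le\lambda_j(h)\le h^2\mu_j .
\end{equation}

\begin{proposition}\label{prop:equiv}
The triple $(\rho,u,v)$ solves \eqref{eq:system} if and only if $\rho\in L^2_0$, the potentials $u,v$ are the restrictions of $h^{-1}\GG\rho+\vext$, and $P=\nabla\NN\rho$ belongs to $\dom L$ and satisfies
\[
(H_h-\lambda)P=-h\,1_D\nabla\vext .
\]
\end{proposition}

\begin{proof}
The equations for $u$ and $v$, the equality of their Cauchy data and the decay condition say exactly that $u,v$ are the restrictions of $h^{-1}\GG\rho+\vext$. Put $w=hu+h^2\rho$. The remaining conditions are $-\Delta w=(1+\lambda)\rho$ in $D$ and $\partial_\nu w=0$. Since $1+\lambda\ne0$, they hold if and only if $\rho\in L^2_0$ and $\nabla w=(1+\lambda)P$. Now $1_D\nabla\GG\rho=\Pi_D\Pi P=P-TP$, so that $\nabla w=P+H_hP+h1_D\nabla\vext$.
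\end{proof}

Let $\BB$ be the compact nonnegative operator on $L^2_0$ with quadratic form $\langle(\NN-\GG)\rho,\rho\rangle$. By \eqref{eq:dict} and the min--max principle,
\[
n_h(\lambda):=\#\{j:\lambda_j(h)\le\lambda\}
\]
is the largest dimension of a subspace of $L^2_0$ on which
\begin{equation}\label{eq:count}
h^2\|\rho\|^2\le\langle(\BB+\lambda\NN)\rho,\rho\rangle
=(1+\lambda)\langle\NN\rho,\rho\rangle-\langle\GG\rho,\rho\rangle .
\end{equation}

\begin{remark}\label{rem:rough}
If the boundary conditions are read weakly, Sections~\ref{sec:ops} and~\ref{sec:reform} require only that $H^1(D)\subset L^2(D)$ be compact. They therefore apply to every bounded domain whose boundary is locally a continuous graph \cite[Chapter~V]{EE}.
\end{remark}

\subsection{Estimates near the boundary}
The first lemma shows that $T$ involves only as many degrees of freedom as a surface does.

\begin{lemma}\label{lem:sv}
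For $0<r\le1$ there is a closed subspace $V_r\subset L^2_0$, of codimension at most $Cr^{-2}$, such that for every integer $m\ge1$
\begin{equation}\label{eq:Vr}
\|\NN^{1/2}\psi\|\le C_mr\|\psi\|\qquad\text{if }\psi\in V_r\text{ and }\Delta^m\psi=0\text{ in }D .
\end{equation}
Moreover,
\begin{equation}\label{eq:sv}
s_j(QL^{-m/2})\le C_m\,j^{-m/2},\qquad j\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
The function $g=\sqrt{r(r+\delta)}$ is at least $r$ and is $\frac12$-Lipschitz. The maximal dyadic cubes $J$ with side $\ell_J\le\inf_Jg$ partition $\R^3$. By maximality, $\ell_J\le g\le4\ell_J$ on $J$. We keep the cubes that meet $D$; they lie in a fixed ball $B$. Since $|B\cap S_t|\le Ct$ for all $t>0$, their number is at most
\[
64\int_Bg^{-3}\,dx=64\,r^{-3/2}\int_B(r+\delta)^{-3/2}\,dx\le Cr^{-2}.
\]
Let $V_r$ consist of the functions with zero integral over every $J\cap D$.

Each $w\in H^1(D)\cap L^2_0$ has an extension $\tilde w\in H^1(\R^3)$ with $\|\nabla\tilde w\|\le C\|\nabla w\|$. For $\psi\in V_r$, Poincar\'e's inequality for $\tilde w$ on each cube gives
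\[
\|\NN^{1/2}\psi\|^2=\sup_w\frac{|\langle\psi,w\rangle|^2}{\|\nabla w\|^2}
\le C\sum_J\ell_J^2\|\psi\|^2_{L^2(J\cap D)} .
\]
The cubes with $\ell_J\le2r$ contribute at most $Cr^2\|\psi\|^2$. On any other cube $\delta>3r$, so $J\subset D$ and $\ell_J^2\le2r\delta$ on $J$. For such a cube,
\[
\ell_J\|\psi\|_{L^2(J)}\le C\ell_J^2\|\nabla\psi\|_{L^2(J)}\le Cr\|\delta\nabla\psi\|_{L^2(J)} .
\]
If $\Delta^m\psi=0$, interior elliptic estimates on a Whitney covering give $\|\delta\nabla\psi\|\le C_m\|\psi\|$. This proves \eqref{eq:Vr}. If in addition $\psi\in H^1(D)$, then $\|\psi\|^2\le\|\NN^{1/2}\psi\|\,\|\NN^{-1/2}\psi\|$, and hence
\begin{equation}\label{eq:Vr2}
\|\psi\|\le C_mr\|\NN^{-1/2}\psi\| .
\end{equation}

Now let $w\in H^1(D)\cap L^2_0$ be harmonic, and impose the $O_m(r^{-2})$ linear conditions $\NN^kw\in V_r$, $0\le k\le m$. Since $\Delta^{k+1}\NN^kw=0$, we can apply \eqref{eq:Vr2} and \eqref{eq:Vr} to $w,\NN w,\dots$ in turn. We obtain
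\[
\|L^{-m/2}\nabla w\|=\|\NN^{(m-1)/2}w\|\le C_mr^m\|\nabla w\| .
\]
If $\Pi_{\rm harm}$ is the projection of $\HH$ onto gradients of harmonic functions, it follows that $s_j(L^{-m/2}\Pi_{\rm harm})\le C_mj^{-m/2}$. Finally, $Q$ vanishes on $\ker\Pi_{\rm harm}=\nabla H^1_0(D)$. Thus $QL^{-m/2}=Q(L^{-m/2}\Pi_{\rm harm})^*$, which gives \eqref{eq:sv}.
\end{proof}

The second lemma excludes concentration in very thin layers. Its proof uses a translation argument of the kind developed by Savar\'e \cite{Sav}.

\begin{lemma}\label{lem:layer}
For all sufficiently small $r>0$ and all $P\in\dom L^{1/2}$,
\[
\|QP\|^2_{L^2(S_r)}\le Cr\,\|P\|\,\|L^{1/2}P\| .
\]
\end{lemma}

\begin{proof}
Write $P=\nabla w$ with $w=\NN\rho$. We estimate $\Pi P$ and $P$ separately. By Plancherel's theorem, $\|\nabla\Pi P\|=\|\rho\|$. On each vertical line of a Lipschitz chart, $S_r$ occupies a length $O(r)$. The one-dimensional inequality $\sup|F|^2\le\|F\|\|F'\|$ on these lines gives $\|\Pi P\|^2_{L^2(S_r)}\le Cr\|P\|\|\rho\|$.

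Glue the inward axes of finitely many charts by a partition of unity. This gives $X\in C_c^\infty(\R^3;\R^3)$ such that $\Phi_t=\mathrm{id}+tX$ maps $D$ into $D\setminus S_{ct}$ for all small $t>0$. The function $w_t=w\circ\Phi_t\in H^1(D)$ satisfies
\[
\|w_t-w\|\le Ct\|P\|,\qquad
\|\nabla w_t\|^2\le(1+Ct)\big(\|P\|^2-\|P\|^2_{L^2(S_{ct})}\big).
\]
On the other hand, convexity and the weak Neumann equation give
\[
\|\nabla w_t\|^2\ge\|P\|^2+2\operatorname{Re}\langle\rho,w_t-w\rangle
\ge\|P\|^2-Ct\|\rho\|\|P\| .
\]
Since $\|P\|\le C\|\rho\|$, we conclude that $\|P\|^2_{L^2(S_{ct})}\le Ct\|P\|\|\rho\|$.
\end{proof}

\subsection{A trace formula}
Let $\Hs$ be an open half-space. For open sets $\Omega_n$, we write $\Omega_n\to\Hs$ if each compact subset of $\Hs$ eventually lies in $\Omega_n$, and each compact subset of $\R^3\setminus\overline\Hs$ is eventually disjoint from $\Omega_n$.

\begin{lemma}\label{lem:blowup}
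If $\Omega_n\to\Hs$, $s_n\to s$ in $[0,1]$ and $f\in C_c(\R)$, then
\[
f(L_{\Omega_n}-s_nT_{\Omega_n})\Pi_{\Omega_n}\longrightarrow f(L_\Hs-sT_\Hs)\Pi_\Hs\qquad\text{strongly.}
\]
\end{lemma}

\begin{proof}
For $a\in\{0,2\}$, let $W_a(\Omega)$ be the closure of $\{1_\Omega(\sqrt a\,w,\nabla w):w\in H^1(\Omega)\}$ in $L^2(\R^3;\mathbb C^4)$. We check the two conditions of Mosco convergence.

First, restrictions of $C_c^\infty(\R^3)$ functions are dense in $H^1(\Hs)$, and $1_{\Omega_n}\to1_\Hs$ almost everywhere. So every element of $W_a(\Hs)$ is a strong limit of elements of $W_a(\Omega_n)$. Second, a weak subsequential limit of elements of $W_a(\Omega_n)$ vanishes outside $\Hs$ and belongs to $W_a(\Hs)$. For $a=2$ this follows by testing against $C_c^\infty(\Hs)$. For $a=0$ the limit is curl-free in $\Hs$, hence a gradient. Even reflection of its potential shows that it is the restriction of an element of $\HH_{\R^3}$, and so lies in $\HH_\Hs$.

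Consequently the orthogonal projections onto $W_a(\Omega_n)$ converge strongly. The compression of the projection onto $W_a(\Omega)$ to the last three components is $\Pi_\Omega$ for $a=0$, and $L_\Omega(L_\Omega+2)^{-1}\Pi_\Omega$ for $a=2$. Half their difference is $R_\Omega=(L_\Omega+2)^{-1}\Pi_\Omega$. Thus $R_{\Omega_n}\to R_\Hs$ strongly. As $\|R_\Omega\|\le\frac12$, the same is true of
\[
(L_\Omega-sT_\Omega+2)^{-1}\Pi_\Omega=\sum_{k\ge0}R_\Omega(sQR_\Omega)^k .
\]
It remains to apply the continuous function $y\mapsto f(1/y-2)$, with value $0$ at $y=0$.
\end{proof}

Define the continuous function
\[
b(\lambda)=\begin{cases}0,&\lambda\le-\frac12,\\[2pt]
(1+2\lambda)^2/(1+\lambda),&-\frac12\le\lambda\le0,\\[2pt]
1,&\lambda\ge0.\end{cases}
\]

\begin{proposition}\label{prop:trace}
Let $f\in C_c(\R)$. The quantity $h^2\Tr[Tf(h^2L-sT)]$ is bounded for small $h$, uniformly in $s\in[0,1]$. As $(h,s)\to(0,s_0)$ it converges to $|\partial D|\,\tau_{s_0}(f)$, where $\tau_s(f)$ does not depend on $D$ and
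\begin{equation}\label{eq:tau}
\tau_0(f)=\frac1{16\pi}\int_0^\infty f\,d\lambda,\qquad
\int_0^1\tau_s(f)\,ds=\frac1{16\pi}\int_\R fb\,d\lambda .
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $f\ge0$. Let $(P_j)$ be an orthonormal eigenbasis of $h^2L-sT$, with eigenvalues $\alpha_j$. Then
\[
\Tr[Tf(h^2L-sT)]=\int_{\R^3}e(x)\,dx,\qquad e(x)=\sum_jf(\alpha_j)|QP_j(x)|^2 .
\]
For a general open set $\Omega$ and $x\notin\partial\Omega$, take a ball $B_x$ centred at $x$ and disjoint from $\partial\Omega$. Put $\varphi_{x,i}=|B_x|^{-1}1_{B_x}\mathbf e_i$, $i=1,2,3$. The mean value property gives $(QP)_i(x)=\langle P,\Pi_\Omega Q\varphi_{x,i}\rangle$ for $P\in\HH_\Omega$. Therefore
\begin{equation}\label{eq:density}
e^\Omega_{h,s}(x):=\sum_{i=1}^3\big\langle f(h^2L_\Omega-sT_\Omega)\Pi_\Omega Q\varphi_{x,i},\,Q\varphi_{x,i}\big\rangle
\end{equation}
does not depend on the radius of $B_x$, and $e=e^D_{h,s}$. For a half-space, $e^\Hs_{1,s}(x)$ is a function $e_s(t)$ of the signed distance $t$ from $x$ to $\partial\Hs$, positive inside $\Hs$. We set $\tau_s(f)=\int_\R e_s(t)\,dt$. Appendix~\ref{app:half} shows that this is finite and proves \eqref{eq:tau}.

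Fix $0<\eta<1$. We divide $\R^3$ into three regions; the constants $C$ below do not depend on $\eta$ or $s$.

\medskip\noindent\emph{The region $\delta\ge h/\eta$.}
Taking $B_x$ of radius $\delta(x)$ in \eqref{eq:density} gives
\begin{equation}\label{eq:pointwise}
e(x)\le C\delta(x)^{-3}.
\end{equation}
Outside a large fixed ball, $|QP(x)|=|\Pi P(x)|\le C|x|^{-3}\|P\|$ for $P\in\HH$. Bessel's inequality then gives $e(x)\le C|x|^{-6}$ there. Hence
\[
h^2\int_{\delta\ge h/\eta}e\,dx\le C\eta^2+Ch^2 .
\]

\noindent\emph{The region $\delta<\eta h$.}
Let $E$ be the spectral projection of $h^2L-sT$ for the support of $f$. Since $\|T\|\le1$, we have $\|LE\|\le Ch^{-2}$ and $\|L^{1/2}E\|\le Ch^{-1}$. Lemma~\ref{lem:layer} and \eqref{eq:sv} with $m=2$ imply
\[
s_j(1_{S_{\eta h}}QE)^2\le C\min\{\eta,(h^2j)^{-2}\}.
\]
Summing over $j$ bounds the squared Hilbert--Schmidt norm, and so
\[
h^2\int_{\delta<\eta h}e\,dx\le C\eta^{1/2}.
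\]

\noindent\emph{The region $\eta h\le\delta<h/\eta$.}
Take a finite continuous partition of unity near $\partial D$, subordinate to Lipschitz charts. Let $\chi$ be one of its members, supported in a chart where $D=\{x_3>\phi(x')\}$. Substitute $x=(x',\phi(x')+hy)$. The integral of $h^2\chi e$ over the region becomes
\[
\iint\chi(x)\,1_{\{\eta\le\delta(x)/h<1/\eta\}}\,h^3e(x)\,dy\,dx' .
\]
By \eqref{eq:pointwise} the integrand is at most $C\eta^{-3}$. It is supported in a bounded set of $(x',y)$ that does not depend on $h$.

By Rademacher's theorem, $\phi$ is differentiable at almost every $x'$. Fix such a point, and put $x_0=(x',\phi(x'))$ and $A=(1+|\nabla\phi(x')|^2)^{1/2}$. The sets $\Omega_h=(D-x_0)/h$ converge to the tangent half-space, and $\delta(x)/h\to|y|/A$. Since $Q$ commutes with translations and dilations, Lemma~\ref{lem:blowup} and \eqref{eq:density} give, for $y\ne0$,
\[
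h^3e(x)=e^{\Omega_h}_{1,s}(y\mathbf e_3)\longrightarrow e_{s_0}(y/A)
\qquad\text{as }(h,s)\to(0,s_0).
\]
The surface element is $A\,dx'$. By dominated convergence and summation over the charts, the contribution of this region tends to $|\partial D|\int_{\eta<|t|<1/\eta}e_{s_0}(t)\,dt$.

The three estimates with $\eta$ fixed prove the uniform bound. Letting $\eta\to0$ proves the convergence.
\end{proof}

\section{Distribution of the nonlocal plasmonic spectrum}\label{sec:main}
\subsection{Review: the local and Neumann spectra}
Let $\Sl$ be the single layer potential with kernel $-1/(4\pi|x|)$, and let $\KK^*$ be the Neumann--Poincar\'e operator, so that $\partial_\nu\Sl[\varphi]|_-=(-\frac12+\KK^*)\varphi$. As in \cite{LRY}, $\sigma_{\rm local}$ is the set of $\eps\neq1$ for which $\lambda+\frac12+\KK^*$ is not invertible on $H^{-1/2}(\partial D)$.

For $P=1_D\nabla\Sl[\varphi]$, the distribution $\dv P$ is the surface density $(\frac12-\KK^*)\varphi$. Hence $TP=1_D\nabla\Sl[(\frac12+\KK^*)\varphi]$. The map $\varphi\mapsto P$ is onto the harmonic gradients, and $\KK^*=\frac12$ on its one-dimensional kernel. Thus \eqref{eq:lambda} identifies $\sigma_{\rm local}\cup\{0\}$ with the spectrum of $-T$. Here $\|T\|<1$: if $P=\nabla w$ and $\tilde w$ is the extension used in Lemma~\ref{lem:sv}, then $\|P\|^2=\langle\Pi P,\nabla\tilde w\rangle\le C\|\Pi P\|\|P\|$. We denote by $\lambda_*$ the bottom of the essential spectrum of $-T$, and by $\eps_*$ the corresponding permittivity.

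Let $n^0_h(\lambda)=\#\{j:h^2\mu_j\le\lambda\}$. After rescaling, the Neumann case of \cite[Theorem~1.1]{FL} states that for every bounded Lipschitz domain and all $\gamma,\Lambda>0$,
\begin{equation}\label{eq:FL}
\int_0^\Lambda(\Lambda-\lambda)^{\gamma-1}
\Big[n_h^0(\lambda)-\frac{|D|\lambda^{3/2}}{6\pi^2h^3}-\frac{|\partial D|\lambda}{16\pi h^2}\Big]d\lambda=o(h^{-2})
\qquad\text{as }h\to0 .
\end{equation}

\subsection{Main result}
By Proposition~\ref{prop:equiv}, the nonlocal plasmonic eigenvalues, repeated according to multiplicity, are $\eps_j(h)=\lambda_j(h)/(1+\lambda_j(h))$. For $\eps<1$ we therefore have $N_h(\eps)=\#\{j:\eps_j(h)\le\eps\}=n_h(\lambda)$.

\begin{theorem}\label{thm:main}
Let $D\subset\R^3$ be any bounded Lipschitz domain.
\begin{enumerate}
\item \emph{Completeness.} For each $h>0$, the set $\sigma_{\rm nonlocal}(h)$ is real and infinite, and
\[
1-\eps_j(h)\sim h^{-2}\Big(\frac{|D|}{6\pi^2j}\Big)^{2/3}\qquad\text{as }j\to\infty .
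\]
The polarisations of the modes can be chosen to form an orthonormal basis of $\HH$.

\item \emph{Surface modes.} Uniformly for $\eps\le0$,
\begin{equation}\label{eq:surface}
\lim_{h\to0}h^2N_h(\eps)=\frac{|\partial D|}{16\pi}\,\frac{(1+\eps)_+^2}{1-\eps}.
\end{equation}
In particular, the number of negative eigenvalues is asymptotic to $|\partial D|/(16\pi h^2)$.

\item \emph{The whole spectrum.} For all $\gamma,\Lambda>0$, as $h\to0$,
\[
\int_{-1}^\Lambda(\Lambda-\lambda)^{\gamma-1}
\Big[n_h(\lambda)-\frac{|D|\lambda_+^{3/2}}{6\pi^2h^3}
-\frac{|\partial D|\,(\lambda_++b(\lambda))}{16\pi h^2}\Big]d\lambda=o(h^{-2}).
\]

\item \emph{Area formula.} For each fixed $h>0$,
\[
\lim_{\Lambda\to\infty}\frac1\Lambda\int_{-1}^\Lambda\big(n_h(\lambda)-n_h^0(\lambda)\big)\,d\lambda=\frac{|\partial D|}{16\pi h^2}.
\]

\item \emph{Local limit.} We have $\eps_*\le-1$. As $h\downarrow0$, $\eps_j(h)$ decreases strictly to the $j$th local eigenvalue below $\eps_*$, counted with multiplicity, or to $\eps_*$ if there are fewer than $j$ of these. The set of all limits of sequences $\eps^{(n)}\in\sigma_{\rm nonlocal}(h_n)$ with $h_n\to0$ is
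\[
\sigma_{\rm local}\cup[\eps_*,1].
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Part 1 follows from Proposition~\ref{prop:equiv}, the spectral theorem, \eqref{eq:bracket} and Weyl's law $\mu_j\sim(6\pi^2j/|D|)^{2/3}$.

For the other parts we use the spectral shift $\xi_h=n_h-n_h^0\ge0$. By analytic perturbation theory \cite[Chapter~VII]{Kato}, the eigenvalues $\alpha_j(s)$ of $h^2L-sT$ and an orthonormal eigenbasis $P_j(s)$ can be chosen analytic in $s$, and $\alpha_j'=-\langle TP_j,P_j\rangle$. For $f\in C_c(\R)$ we obtain the Birman--Solomyak formula \cite{BS},
\begin{equation}\label{eq:BS}
\int_\R f\xi_h\,d\lambda=\sum_j\int_{\alpha_j(1)}^{\alpha_j(0)}f\,d\lambda
=\int_0^1\Tr[Tf(h^2L-sT)]\,ds .
\end{equation}
Only finitely many terms of the sum are nonzero. Proposition~\ref{prop:trace} now gives
\begin{equation}\label{eq:vague}
\lim_{h\to0}h^2\int_\R f\xi_h\,d\lambda=\frac{|\partial D|}{16\pi}\int_\R fb\,d\lambda .
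\end{equation}

\medskip\noindent\emph{Part 2.}
On $(-\infty,0)$ the function $\xi_h=n_h$ is nondecreasing. Since $b$ is continuous, \eqref{eq:vague} implies
\begin{equation}\label{eq:neg}
h^2n_h(\lambda)\to\frac{|\partial D|}{16\pi}\,b(\lambda)\qquad\text{for every }\lambda<0 .
\end{equation}
By monotonicity, $\liminf h^2n_h(0)\ge|\partial D|/16\pi$.

The upper bound at $\lambda=0$ needs a separate argument, because $n_h$ is of order $h^{-3}$ at every $\lambda>0$. Let $F$ be the span of the eigenfunctions of $\BB$ with eigenvalue at least $h^2$. By \eqref{eq:count}, $\dim F=n_h(0)$. The function $\BB\rho$ differs from $\NN\rho-\GG\rho$ by a constant, so all elements of $F$ are harmonic in $D$. Let $\eta$ be small and $h\le\eta$. For $\rho\in F\cap V_{h/\eta}$, \eqref{eq:Vr} gives
\[
\langle(\BB-\eta^3\NN)\rho,\rho\rangle\ge(1-C\eta)h^2\|\rho\|^2 .
\]
Using \eqref{eq:count} again, we find
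\[
n_h(0)\le n_{h\sqrt{1-C\eta}}(-\eta^3)+C\eta^2h^{-2}.
\]
Multiply by $h^2$, let $h\to0$, and then let $\eta\to0$. This proves \eqref{eq:neg} at $\lambda=0$. The functions $h^2n_h$ are monotone and their limit is continuous, so the convergence is uniform on $[-1,0]$. Finally, $b(\lambda)=(1+\eps)_+^2/(1-\eps)$ for $\eps\le0$.

\medskip\noindent\emph{Part 3.}
We first show that, for each integer $m\ge2$, each $h\le1$ and each interval $I\subset[-1,\Lambda]$ with $0<|I|\le1$,
\begin{equation}\label{eq:ui}
h^2\int_I\xi_h\,d\lambda\le C_{m,\Lambda}|I|^{1-1/m}.
\end{equation}
The passage from singular values to such bounds follows the idea of \cite{CHN}.

Let $E$ be the spectral projection of $h^2L$ for $[0,2\Lambda]$, and $E^\perp$ the complementary projection. Since $T\le2ETE+2E^\perp TE^\perp$, the operator $H_h$ is bounded below by an orthogonal sum of two operators, acting on the ranges of $E$ and $E^\perp$. On the spectral subspace of the second one for $(-\infty,\Lambda]$ we have
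\[
h^2\|L^{1/2}P\|^2-2\|QP\|^2\le\Lambda\|P\|^2\le\tfrac12h^2\|L^{1/2}P\|^2 .
\]
Thus $\|QP\|\ge\frac h2\|L^{1/2}P\|$ there. By \eqref{eq:sv} with $m=1$, this subspace has dimension at most $Ch^{-2}$.

For the first operator, \eqref{eq:sv} gives $s_j(ETE)\le C(h^2j)^{-m}$. For any integer $M\ge1$ we may therefore write $2ETE=K_1+K_2$, where $K_1$ has rank at most $M$, $K_2\ge0$ and $\Tr K_2\le Ch^{-2m}M^{1-m}$. Subtracting $K_2$ from $h^2L$ increases the counting function by a nonnegative function with integral $\Tr K_2$. Subtracting $K_1$ increases it further by at most $M$. Hence
\[
\int_I\xi_h\,d\lambda\le(Ch^{-2}+M)|I|+Ch^{-2m}M^{1-m}.
\]
The choice $M=\lceil h^{-2}|I|^{-1/m}\rceil$ proves \eqref{eq:ui}.

Take $m>1/\gamma$, and sum \eqref{eq:ui} over the intervals on which $2^{-i-1}\eta<\Lambda-\lambda\le2^{-i}\eta$. For $0<\eta\le1$ this gives
\[
h^2\int_{\Lambda-\eta}^\Lambda(\Lambda-\lambda)^{\gamma-1}\xi_h(\lambda)\,d\lambda\le C\eta^{\gamma-1/m}.
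\]
Also, $\xi_h$ vanishes on $(-\infty,-1]$. A cutoff argument therefore extends \eqref{eq:vague} to $f(\lambda)=(\Lambda-\lambda)^{\gamma-1}1_{\{\lambda<\Lambda\}}$. Adding \eqref{eq:FL} proves part 3.

\medskip\noindent\emph{Part 4.}
Put $\tilde h=h/\sqrt\Lambda$. For $f\in C_c(\R)$, \eqref{eq:BS} gives
\[
\frac1\Lambda\int_\R f(\lambda/\Lambda)\,\xi_h(\lambda)\,d\lambda
=\frac1{h^2}\int_0^1\tilde h^2\Tr\Big[Tf\Big(\tilde h^2L-\frac s\Lambda T\Big)\Big]ds .
\]
By Proposition~\ref{prop:trace} with $s_0=0$, this tends to $\frac{|\partial D|}{16\pi h^2}\int_0^\infty f$ as $\Lambda\to\infty$. Since $\xi_h\ge0$, it suffices to approximate $1_{[-1,1]}$ from above and below by such functions $f$.

\medskip\noindent\emph{Part 5.}
For $h'>h$, the min--max principle gives
\[
1+\lambda_j(h)+(h'^2-h^2)\mu_1\le1+\lambda_j(h')\le(h'/h)^2\big(1+\lambda_j(h)\big).
\]
So $\lambda_j(h)$ is continuous, strictly increasing and unbounded in $h$. Since $T$ is bounded and $\dom L^{1/2}$ is dense, its limit $\lambda_j(0)$ is the $j$th min--max value of $-T$. This is the $j$th eigenvalue of $-T$ below $\lambda_*$ if there is one, and $\lambda_*$ otherwise. In particular $\lambda_j(0)\to\lambda_*$ as $j\to\infty$. If $-\frac12<\lambda<0$, part 2 shows that $\lambda_j(0)\le\lambda$ for every $j$. Hence $\lambda_*\le-\frac12$, that is, $\eps_*\le-1$.

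If $\lambda_{j_n}(h_n)\to\lambda<\lambda_*$ and $h_n\to0$, then $j_n$ is bounded, and so $\lambda$ is one of the $\lambda_j(0)$. If $\lambda>\lambda_*$, then for each $j$ there is $h_j>0$ with $\lambda_j(h_j)=\lambda$. By \eqref{eq:bracket}, $h_j^2\le(1+\lambda)/\mu_j\to0$. The set of limiting permittivities is closed and contained in $(-\infty,1]$, so it is the one stated.
\end{proof}

\begin{corollary}[Modal expansion]
Let $P_j=\nabla\NN\rho_j$ be the basis in part~1. For $\eps\notin\sigma_{\rm nonlocal}(h)\cup\{1\}$, the system \eqref{eq:system} has a unique solution, and
\[
\rho=h\sum_{j\ge1}\frac{\langle\nabla\vext,P_j\rangle_{L^2(D)}}{\lambda-\lambda_j(h)}\,\rho_j
\qquad\text{in }H^1(D).
\]
In particular, all poles of the solution as a function of $\lambda$ are simple.
\end{corollary}

\begin{proof}
Expand $P=-h(H_h-\lambda)^{-1}1_D\nabla\vext$ in the eigenbasis. The series converges in the graph norm of $L$, which is equivalent to $\|\rho\|_{H^1(D)}$.
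\end{proof}

\subsection{Sharpness}
By \eqref{eq:surface}, the limiting distribution of the surface modes is carried by $[-1,0]$ and is the same for all shapes. Geometric singularities may push $\eps_*$ below $-1$. Part~5 shows that every point of $[\eps_*,-1]$ is then a limit of nonlocal eigenvalues, but this interval contains a vanishing proportion of the surface modes.

The next proposition, proved in Appendix~\ref{app:rough}, shows that \eqref{eq:surface} is optimal in two respects. Its first statement has an analogue for the Dirichlet Laplacian in \cite{FLerr}. The second is understood in the sense of Remark~\ref{rem:rough}.

\begin{proposition}\label{prop:sharp}\leavevmode
\begin{enumerate}
\item Let $\eps\le0$, and let $\vartheta(h)>0$ tend to $0$ as $h\to0$. There is a bounded Lipschitz domain for which $h^2N_h(\eps)$ differs from its limit by more than $\vartheta(h)$ along a sequence $h\to0$.
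\item Let $\varpi$ be a concave modulus of continuity with $\varpi(t)/t\to\infty$ as $t\to0$. There is a bounded domain whose boundary has finite area and is locally a graph with modulus $O(\varpi)$, such that $\limsup_{h\to0}h^2N_h(\eps)=\infty$ for every $\eps\le0$.
\end{enumerate}
\end{proposition}

\subsection{Consistency with known results}
The right-hand side of \eqref{eq:surface} equals $|\partial D|k_\lambda^2/4\pi$, where $k_\lambda=(1+2\lambda)_+/(2\sqrt{1+\lambda})$. For $\lambda>-\frac12$, $k_\lambda/h$ is the wave number given by Ritchie's dispersion relation for a flat hydrodynamic surface \cite{Ritchie}. Thus \eqref{eq:surface} confirms the phase-space count suggested by that relation.

For the unit ball, the eigenfunctions of $\BB$ with nonzero eigenvalue are the solid harmonics of degree $\ell\ge1$. Solving for $\NN\rho$ and $\GG\rho$ gives the eigenvalues
\[
\frac1{2\ell+3}\Big(\frac1\ell-\frac1{2\ell+1}\Big)=\frac{\ell+1}{\ell(2\ell+1)(2\ell+3)},
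\]
with multiplicity $2\ell+1$. Hence $N_h(0)=1/(4h^2)+O(1/h)$, in agreement with \eqref{eq:surface}.

\section{Concluding remarks}\label{sec:concl}
To leading order, the number of surface modes of a Lipschitz particle depends only on its area measured in screening lengths. The same area appears in the distribution of the bulk modes, and it can be recovered from the nonlocal and Neumann spectra at a single value of $h$.

We have not proved that \eqref{eq:intro} holds pointwise for $0<\eps<1$. We expect this to depend on the periodic billiard trajectories in $D$, as in Ivrii's two-term law for the Laplacian \cite{Ivrii}. For $\eps\le-1$, the bound $N_h(\eps)=o(h^{-2})$ is optimal among Lipschitz domains, but finer asymptotics should hold for particular classes such as polyhedra.

\appendix
\section{Computations for a half-space}\label{app:half}
We prove \eqref{eq:tau}. Let $\Hs=\{(x',t):t>0\}$. Apply the unitary Fourier transform in $x'$, with dual variable $\mathbf k$ and $k=|\mathbf k|$.

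\paragraph{Reduction to rank one.}
The space $\HH_\Hs$ becomes the direct integral of the spaces of fields $1_{t>0}(i\mathbf kw,w')$, $w\in H^1(0,\infty)$. We identify such a field with $w$, so that the scalar product is $(w,g)_k=\int_0^\infty(w'\overline{g'}+k^2w\bar g)\,dt$. The operator $L_\Hs$ acts as $L_k=-\partial_t^2+k^2$ with the Neumann condition. The unit vector $g_k=k^{-1/2}e^{-kt}$ satisfies $(w,g_k)_k=\sqrt k\,w(0)$.

The function $U=1_{t>0}w-\frac12w(0)e^{-k|t|}\sgn t$ belongs to $H^1(\R)$, and
\[
1_{t>0}(i\mathbf kw,w')=(i\mathbf kU,U')+(w,g_k)_k\,q_{\mathbf k},\qquad
q_{\mathbf k}(t)=\frac{e^{-k|t|}}{2\sqrt k}\,(i\mathbf k\sgn t,-k).
\]
The first term is a gradient and $q_{\mathbf k}$ is divergence-free. So the second term is the image of the field under $Q$. Since $|q_{\mathbf k}(t)|^2=\frac k2e^{-2k|t|}$ has integral $\frac12$, the fibre of $L_\Hs-sT_\Hs$ is
\[
A_{k,s}=L_k-\tfrac s2(\,\cdot\,,g_k)_k\,g_k .
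\]
For $t\ne0$, the functional $P\mapsto(QP)_i(0,t)$ is represented by $\mathbf k\mapsto(2\pi)^{-1}\overline{q_{\mathbf k,i}(t)}\,g_k$. Hence \eqref{eq:density} becomes
\[
e_s(t)=\frac1{4\pi^2}\int_{\R^2}\frac k2e^{-2k|t|}\,(f(A_{k,s})g_k,g_k)_k\,d\mathbf k ,
\]
and therefore
\begin{equation}\label{eq:taus}
\tau_s(f)=\frac1{4\pi}\int_0^\infty(f(A_{k,s})g_k,g_k)_k\,k\,dk .
\end{equation}
This is finite because $A_{k,s}\ge k^2-\frac12$.

The cosine transform shows that the spectral measure of $g_k$ for $L_k$ is $\frac2\pi\frac{k\,dp}{k^2+p^2}$, $p>0$, at energy $k^2+p^2$. In polar coordinates we find
\[
\tau_0(f)=\frac1{2\pi^2}\int_0^\infty\!\!\int_0^\infty\frac{k^2f(k^2+p^2)}{k^2+p^2}\,dp\,dk=\frac1{16\pi}\int_0^\infty f\,d\lambda .
\]

\paragraph{The spectral shift.}
For $\operatorname{Im}\zeta>0$, the same measure gives
\[
m(\zeta):=((L_k-\zeta)^{-1}g_k,g_k)_k=\frac1{\kappa(k+\kappa)},\qquad
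\kappa=\sqrt{k^2-\zeta},\quad\operatorname{Re}\kappa>0 .
\]
By the rank-one resolvent formula,
\[
\frac12\int_0^1((A_{k,s}-\zeta)^{-1}g_k,g_k)_k\,ds
=\int_0^1\frac{m/2}{1-sm/2}\,ds=-\log(1-m/2).
\]
The imaginary part lies in $(0,\pi)$. Stieltjes inversion and \eqref{eq:taus} therefore give
\[
\int_0^1\tau_s(f)\,ds=\frac1{4\pi}\int_\R f(\lambda)\int_0^\infty\theta_k(\lambda)\,d(k^2)\,d\lambda,
\qquad\theta_k(\lambda)=-\frac1\pi\arg\Big(1-\frac{m(\lambda+i0)}2\Big).
\]
It remains to show that the inner integral equals $b(\lambda)/4$.

For $k^2>\lambda_+$, we have $\theta_k=1$ where $2\kappa(k+\kappa)<1$, and $\theta_k=0$ where $2\kappa(k+\kappa)>1$. On this range $2\kappa(k+\kappa)$ increases with $k$, starting from $2(-\lambda)_+$. If $\lambda\le-\frac12$, the integral is thus zero. If $\lambda>-\frac12$, the value $1$ is reached at
\[
k^2=k_\lambda^2=\frac{(1+2\lambda)^2}{4(1+\lambda)}=\lambda+\frac1{4(1+\lambda)} .
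\]
This settles the case $\lambda\le0$. For $\lambda>0$, the range $k^2>\lambda$ contributes $1/(4(1+\lambda))$.

For $0<k^2<\lambda$, we have $\kappa=-ip$ with $p=\sqrt{\lambda-k^2}$, and
\[
1-\frac m2=\frac{(1+2\lambda)p-ik}{2\lambda p}.
\]
The angle $\alpha=\pi\theta_k\in(0,\pi/2)$ thus satisfies $k/p=(1+2\lambda)\tan\alpha$. Integration by parts gives
\[
\int_0^\lambda\theta_k\,d(k^2)=\frac1\pi\int_0^{\pi/2}p^2\,d\alpha
=\frac\lambda\pi\int_0^{\pi/2}\frac{d\alpha}{1+(1+2\lambda)^2\tan^2\alpha}=\frac{\lambda}{4(1+\lambda)} .
\]
The two contributions add up to $\frac14$. This completes the proof of \eqref{eq:tau}.

\section{Construction of rough particles}\label{app:rough}
We prove Proposition~\ref{prop:sharp}.

\paragraph{Particles with spikes.}
Start with a large cube whose upper face lies in $\{x_3=0\}$. In a compact part of the interior of this face, choose disjoint squares of side $2^{-k}$, $k\ge1$. Divide the $k$th square into $M_k=4^{-k}p_k^{-2}$ squares of side $p_k$. At the centre of each, erect a circular cone of height $\ell_k$ and base radius $r_k$, where $2r_k\le p_k\le\ell_k\to0$. Let $D$ be the resulting domain. We claim that for each $\lambda>-1$ there is $c_\lambda\in(0,\frac12]$, independent of these choices, such that
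\begin{equation}\label{eq:spikes}
n_{c_\lambda\ell_k}(\lambda)\ge M_k\qquad\text{whenever }r_k/p_k\le c_\lambda .
\end{equation}

Fix a nonzero $\psi\in C_c^\infty(0,1)$ with $\int_0^1\psi(t)(1-t)^2dt=0$. Let $Z$ be the union of the cones of generation $k$. Consider the $M_k$-dimensional space of functions $\rho$ that vanish outside $Z$ and are multiples of $\psi(x_3/\ell_k)$ on each cone. They have zero mean on each cone, lie in $H^1(D)$, and satisfy $\|\nabla\rho\|\le C\|\rho\|/\ell_k$. Hence
\[
\langle\NN\rho,\rho\rangle\ge\|\rho\|^4/\|\nabla\rho\|^2\ge c\,\ell_k^2\|\rho\|^2 .
\]
Put $F=\nabla\GG\rho$, so that $\|\nabla F\|=\|\rho\|$. The cones are convex and have diameter $O(\ell_k)$, so Poincar\'e's inequality gives
\[
\|F\|^2=\langle\GG\rho,\rho\rangle\le C\ell_k\|\rho\|\,\|F\|_{L^2(Z)} .
\]
In particular $\|F\|\le C\ell_k\|\rho\|$. The set $Z$ fills a proportion at most $C(r_k/p_k)^2$ of each cube of a grid of side $\ell_k$. The H\"older and Sobolev inequalities on these cubes give
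\[
\|F\|_{L^2(Z)}\le C(r_k/p_k)^{2/3}\big(\|F\|+\ell_k\|\nabla F\|\big).
\]
Therefore $\langle\GG\rho,\rho\rangle\le C(r_k/p_k)^{2/3}\ell_k^2\|\rho\|^2$, and \eqref{eq:spikes} follows from \eqref{eq:count}.

For statement 2, take $\ell_k=4^kp_k$ and $r_k=4^{-k}p_k$. Generation $k$ has lateral area at most $CM_k\ell_kr_k=C4^{-k}$, so $\partial D$ has finite area. Its height function has modulus of continuity at most $16^k\min\{t,r_k\}$, which is at most $\varpi(t)$ if $p_k$ is small enough. The supremum of the height functions then has modulus $\varpi$ as well. With $h_k=c_\lambda\ell_k$, \eqref{eq:spikes} gives $h_k^2n_{h_k}(\lambda)\ge c_\lambda^24^k$ for all large $k$.

For statement 1 with $\eps\le-1$, the limit in \eqref{eq:surface} is zero. Take $\ell_k=p_k$ and $r_k=c_\lambda p_k$, so that $D$ is Lipschitz. With $h_k=c_\lambda\ell_k$ we get $h_k^2n_{h_k}(\lambda)\ge c_\lambda^24^{-k}$. This exceeds $\vartheta(h_k)$ if $p_k$ is small enough.

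\paragraph{Particles with ripples.}
It remains to prove statement 1 for $-1<\eps\le0$. Put $\beta=b(\lambda)/16\pi>0$. Let $Y$ be the complete metric space of real $1$-Lipschitz functions on $\R^2$ vanishing outside $(0,1)^2$, with the uniform metric. For $\phi\in Y$, consider the Lipschitz domain
\[
D_\phi=\{(x',x_3):x'\in(0,1)^2,\ \phi(x')-1<x_3<\phi(x')\}.
\]
Its area $a(\phi)=4+2\int_{(0,1)^2}\sqrt{1+|\nabla\phi|^2}$ is lower semicontinuous on $Y$.

The counting function $n_h(\lambda;\phi)$ of $D_\phi$ is upper semicontinuous on $Y$. To see this, let $B$ be a ball containing all the $D_\phi$, and let $\pi_\phi$ be the projection of $L^2(B)$ onto $L^2_0(D_\phi)$. By \eqref{eq:count}, $n_h(\lambda;\phi)$ is the number of eigenvalues at least $h^2$ of the compact operator
\[
K_\phi=(1+\lambda)\NN_\phi\pi_\phi-\pi_\phi\GG\pi_\phi .
\]
The domains $D_\phi$ are images of one cube under uniformly bi-Lipschitz shears of $\R^3$. They therefore have uniform extension and Poincar\'e constants. Suppose that $\phi_n\to\phi$, and that $\rho_n\to\rho$ weakly in $L^2(B)$. Rellich's theorem and passage to the limit in the weak Neumann problem give $K_{\phi_n}\rho_n\to K_\phi\rho$ strongly. Hence $K_{\phi_n}\to K_\phi$ in norm, which proves the semicontinuity.

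It follows that the sets
\[
Y_m=\{\phi\in Y:\ h^2n_h(\lambda;\phi)\ge\beta a(\phi)-\vartheta(h)\ \text{for all }0<h\le1/m\}
\]
are closed. Suppose that $Y_m$ has an interior point $\phi$. After multiplying by a constant slightly less than $1$, we may assume that its Lipschitz constant is less than $1$. For a small fixed $\sigma>0$, the functions
\[
\phi_n=\phi+\sigma n^{-1}\sin(n\pi x_1)\sin(n\pi x_2)\,1_{(0,1)^2}
\]
belong to $Y$ and converge to $\phi$, so they lie in $Y_m$ for large $n$. The gradients $\nabla(\phi_n-\phi)$ tend weakly to zero and have constant nonzero $L^2$ norm. The area integrand is uniformly convex on bounded sets, so $\liminf a(\phi_n)\ge a(\phi)+a_0$ for some $a_0>0$. Upper semicontinuity gives
\[
h^2n_h(\lambda;\phi)\ge\beta\big(a(\phi)+a_0\big)-\vartheta(h)\qquad\text{for all }h\le1/m,
\]
which contradicts \eqref{eq:surface}. Thus every $Y_m$ has empty interior. By Baire's theorem some $\phi$ belongs to none of them, and $D_\phi$ has the required property. \qed

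\end{document}
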